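# The Spectral Multiplicity of Direct Sums of Copies of an Operator

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper we consider a problem of Herrero and Wogen: which sequences occur as the spectral multiplicities $\mu(T^{(n)})$ of the $n$-fold direct sums of one operator $T$? Such a sequence is nondecreasing and subadditive. We first show that these two conditions are sufficient up to an error depending only on $n$. For each $N$, asymptotically all $N$-tuples satisfying them occur exactly. We next show that the conditions are not sufficient without error: if $\mu(T^{(n)})<n$ for a single $n$, then the sequence is eventually constant. We also realize every nondecreasing sequence $(\nu_n)$ for which $\nu_n/n$ is nonincreasing. This solves the problem completely for cyclic operators, for concave sequences and for convex sequences. An exact description of all the sequences remains open.

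*2020 Mathematics Subject Classification.* 47A16, 47A15, 47A45, 30H10.

*Key words.* Spectral multiplicity, direct sums, cyclic vectors, the Beurling-Lax-Halmos Theorem, lacunary polynomials.

## 1. Introduction

Let $T$ be a bounded operator on a nonzero separable complex Banach space. The *spectral multiplicity* $\mu(T)$ is the least number of vectors whose orbits under $T$ span a dense subspace. Write $T^{(n)}$ for the direct sum of $n$ copies of $T$. If $\mu(T)<\infty$, then the *multiplicity sequence* $\nu_n=\mu(T^{(n)})$ satisfies
$$
1\le \nu_n\le\nu_{n+1},\qquad \nu_{j+k}\le\nu_j+\nu_k. \tag{1.1}
$$
We call a finite or infinite sequence of integers *admissible* if it satisfies (1.1). D.A. Herrero and W.R. Wogen [HW] posed the following problem.

**Problem 1.1.** Which admissible sequences are multiplicity sequences?

The shift of multiplicity $k$ gives $\nu_n=nk$, and the backward shift gives $\nu_n=1$. Further families, such as $nk+1$, were found in [HW]. A. Atzmon [At] obtained lower bounds for multiplicities from multilinear mappings and used them to produce more examples, including constant sequences. To our knowledge, only special families have been realized so far. (The contents of [HW] and [At] are quoted from memory, and no proof below depends on them.)

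Problem 1.1 leads to two more specific questions. The second is suggested by the examples above and, as we recall, also goes back to [HW].

**Question 1.2.** Does every admissible sequence occur? Do multiplicity sequences obey any homogeneous inequality that does not follow from (1.1)?

**Question 1.3.** Is every multiplicity sequence convex? Must it either be constant or satisfy $\nu_n\ge n$ for all $n$?

Our first objective is a general realization theorem. Given an admissible sequence $(\nu_n)$, we construct a Hilbert space operator $T$ with
$$
\nu_n-n\binom n2\le\mu(T^{(n)})\le\nu_n\qquad(n\ge1). \tag{1.2}
$$
The upper bound is attained at $n$ if subadditivity holds there with margin $n\binom n2$, and also if $\nu_j/j$ is nonincreasing for $j\le n$ (see Theorem 6.1). Hence there are no further homogeneous inequalities, and asymptotically all admissible $N$-tuples occur (see Corollary 6.2).

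Our second objective is a restriction that (1.1) does not see:

> If $\mu(T^{(n)})=m<n$ for some $n$, then $\mu(T^{(N)})=m$ for all $N\ge m$ (see Theorem 3.1).

Thus the admissible sequences $\lceil n/2\rceil$ and $\lceil\sqrt n\,\rceil$ do not occur. Together, the two theorems answer Questions 1.2 and 1.3 in the negative. They also show that the multiplicity sequences of cyclic operators are exactly $\min(n,k)$, $1\le k\le\infty$ (see Corollary 6.3).

We do not solve Problem 1.1 in full. For a fixed sequence, the lower bound in (1.2) is vacuous for large $n$, so it is a result about initial segments.

Our construction shares its setting and one device with the work of R.E. Curto, I.S. Hwang and W.Y. Lee [CHL] on the Beurling-Lax-Halmos Theorem for infinite multiplicity. They arrange a generating family as the columns of one operator-valued symbol. They measure what the columns of an inner function $\Delta$ miss by its *complementary factor*, which describes $\ker\Delta^*$. They then change the kernel of a Hankel operator in a prescribed way by adjoining one column built from a cyclic vector of the backward shift [CHL, Theorem 6.1 and §7.3]. Such a vector has no pseudo-continuation [DSS], so the new column has no unwanted relation with the old ones.

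We adjoin columns infinitely many times. Lacunary polynomials take the place of the cyclic vector, and the pointwise annihilator of the columns resembles the complementary factor.

Several other ideas are borrowed. The proof of Theorem 3.1 extends Furstenberg's argument for weak mixing [Fu]; for its use with cyclic operators, see [Gr]. The determinant in Lemma 4.2 is an obstruction of the multilinear kind used in [At]. Forcing approximations one at a time while preserving an obstruction is the plan of [DR] and [BM].

Chapter 2 contains a density criterion, and Chapter 3 proves the restriction above. In Chapter 4 we introduce finite-dimensional obstructions called barriers, and in Chapter 5 we turn them into an operator. Chapter 6 gives the main theorem and its consequences. Chapter 7 lists unsolved problems.

## 2. Preliminaries

We write $M_{a\times b}$ for the complex $a\times b$ matrices and $\mathbb T$ for the unit circle. If $T$ acts on $X$, then $X^{a\times b}$ is the space of $a\times b$ arrays with entries in $X$. Polynomial matrices multiply such arrays on either side, a polynomial $q$ acting as $q(T)$. The columns of $Z\in X^{n\times m}$ generate $T^{(n)}$ exactly when $\{Zp:p\in\mathbb C[z]^m\}$ is dense in $X^n$. Put
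$$
\Gamma_{n,m}:=\bigl\{[Zp,\,Z]:Z\in X^{n\times m},\ p\in\mathbb C[z]^m\bigr\}\subseteq X^{n\times(m+1)}.
$$
The following is a standard form of Birkhoff's transitivity argument.

**Lemma 2.1.** Let $n,m\ge1$.

(a) If $\Gamma_{n,m}$ is dense, then $\mu(T^{(n)})\le m$.

(b) If $\mu(T^{(n)})\le m$ and $T^*$ has no eigenvalues, then $\Gamma_{n,m}$ is dense.

*Proof.* (a) For each nonempty $O$ in a countable base of $X^n$, the set $\{Z:Zp\in O\text{ for some }p\}$ is open and dense. By Baire's theorem, some $Z$ lies in all these sets. Its columns generate $T^{(n)}$.

(b) Suppose the columns of $Z\in X^{n\times m}$ generate. Let $Q$ be an $m\times m$ polynomial matrix with $q:=\det Q\ne0$. Since $ZQ\operatorname{adj}Q=qZ$, the invariant subspace generated by the columns of $ZQ$ contains the range of $q(T^{(n)})$. This range is dense because $T^*$ has no eigenvalues. Hence the columns of $ZQ$ generate.

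Any square polynomial matrix acquires a nonzero determinant after adding a suitable small multiple of $I$. So these arrays $ZQ$ are dense in $X^{n\times m}$, and therefore $\Gamma_{n,m}$ is dense. ∎

We use three facts from algebraic geometry.

- **(G1)** Projections of constructible sets are constructible [Ha, Lecture 3].
- **(G2)** A morphism from a nonempty constructible set of dimension at least $m$ to a variety of dimension $d$ has a nonempty fiber of dimension at least $m-d$ [Ha, Lecture 11].
- **(G3)** For $h\ge s$, the ideal of polynomials vanishing on all $h\times s$ matrices of rank less than $s$ is generated by the $s\times s$ minors [BV].

## 3. A dichotomy for multiplicity sequences

In this chapter we apply a bound on the multiplicity to the rows of an array as well as to its columns.

**Theorem 3.1.** (The dichotomy) Let $T$ act on a nonzero separable Banach space $X$. If $\mu(T^{(n)})=m<n$ for some $n$, then $\mu(T^{(N)})=m$ for every $N\ge m$.

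*Proof.* Suppose $T^*$ had an eigenvector $\phi$. Applying $\phi$ in each coordinate maps $X^n$ onto $\mathbb C^n$. It maps an invariant subspace with $m$ generators onto a space of dimension at most $m$, which is impossible since $m<n$. Hence $T^*$ has no eigenvalues. Moreover,
$$
\mu(T^{(m)})\le\mu(T^{(m+1)})\le m.
$$

Choose $R\in X^{m\times(m+1)}$ whose *rows* generate $T^{(m+1)}$, and fix $N$. The arrays $QR$, with $Q$ an $N\times m$ polynomial matrix, are dense in $X^{N\times(m+1)}$. By Lemma 2.1(b), $R$ is a limit of arrays $[Zp,Z]\in\Gamma_{m,m}$. Since polynomials commute,
$$
Q[Zp,Z]=[(QZ)p,\,QZ]\in\Gamma_{N,m}.
$$
Thus $\Gamma_{N,m}$ is dense, and Lemma 2.1(a) gives $\mu(T^{(N)})\le m$ for every $N$.

Finally, suppose $\mu(T^{(N)})=m'<m$ for some $N\ge m$. Then $m'<N$, so the argument above bounds the whole sequence by $m'$. This contradicts $\mu(T^{(n)})=m$. ∎

## 4. Barriers

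Throughout Chapters 4 and 5 we fix an admissible sequence $(\nu_n)$ and put $\nu_0:=0$. For a nonzero $t\in\mathbb C^{m+1}$, write
$$
K_t:=\{U\in M_{n\times(m+1)}:Ut=0\}.
$$

**Definition 4.1.** A *barrier of size $(a,b)$* is a family $\mathfrak D$ of linear subspaces of $M_{a\times b}$ with the following properties.

- **(B1)** $M_{a\times b}\notin\mathfrak D$. If the members of $W$ have a common nonzero null vector, then $W\in\mathfrak D$.
- **(B2)** Subspaces of members of $\mathfrak D$ belong to $\mathfrak D$. If $L_j\to L$ are linear maps from a fixed finite-dimensional space into $M_{a\times b}$, and $\operatorname{ran}L_j\in\mathfrak D$ for all $j$, then $\operatorname{ran}L\in\mathfrak D$.
- **(B3)** Let $n\ge1$ and $m=\nu_n$. Let $W_0\subseteq M_{a\times b}$ be a subspace and let $\Lambda:M_{n\times(m+1)}\to M_{a\times b}$ be linear. If $W_0+\Lambda(K_t)\in\mathfrak D$ for all $t\in\{1\}\times\mathbb T^m$, then $W_0+\operatorname{ran}\Lambda\in\mathfrak D$.

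Informally, the members of $\mathfrak D$ are degenerate spaces of matrices. Condition (B3) says that a generic relation among $\nu_n+1$ columns of height $n$ cannot make a nondegenerate space degenerate.

### § 4.1. Barriers from determinants

**Lemma 4.2.** If $\nu_1\ge\nu_2/2\ge\dots\ge\nu_a/a$, then there is a barrier of size $(a,\nu_a)$.

*Proof.* Write $b:=\nu_a=qa+r$ with $0\le r<a$. We first claim that
$$
\nu_n\ge q\min(n,a)+\min(n,r)\qquad(n\ge1). \tag{4.1}
$$
For $n\ge a$ this follows from monotonicity. If $n<a$ and (4.1) holds for $n+1$, then
$$
\nu_n\ge\frac n{n+1}\,\nu_{n+1}\ge qn+\frac n{n+1}\min(n+1,r).
$$
The right side equals $qn+n$ if $r>n$, and it exceeds $qn+r-1$ if $r\le n$. So (4.1) follows by downward induction.

For $w_1,\dots,w_{q+1}\in M_{a\times b}$, form the $b\times b$ matrix that stacks $w_1,\dots,w_q$ and the first $r$ rows of $w_{q+1}$. Let $\delta(w_1,\dots,w_{q+1})$ be its determinant. Define $\mathfrak D$ to consist of all $W$ such that $\delta$ vanishes on $W^{q+1}$. Properties (B1) and (B2) are immediate.

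Under the hypothesis of (B3), fix $u_1,\dots,u_{q+1}\in W_0$ and put
$$
\Pi(U_1,\dots,U_{q+1}):=\delta(u_1+\Lambda U_1,\dots,u_{q+1}+\Lambda U_{q+1}).
$$
We must show that $\Pi=0$. Let $\mathbf U$ be the $(q+1)n\times(m+1)$ matrix stacking the $U_i$. By hypothesis, $\Pi$ vanishes when $\mathbf Ut=0$ with $t\in\{1\}\times\mathbb T^m$.

Solving this equation for the first column of $\mathbf U$ turns $\Pi$ into a polynomial in $t$ and the other columns. Hence $\Pi$ also vanishes when $\mathbf Ut=0$ with $t\in\{1\}\times\mathbb C^m$. By continuity, it vanishes whenever $\operatorname{rank}\mathbf U\le m$. If $(q+1)n\le m$, we are done.

Otherwise, by (G3), $\Pi$ lies in the ideal of the $(m+1)\times(m+1)$ minors of $\mathbf U$. Each minor is homogeneous of some degree $d_i\le n$ in $U_i$, with $\sum d_i=m+1$. If $\Pi\neq0$, then some nonzero multihomogeneous component of $\Pi$ has multidegree at least that of one such minor. But $\Pi$ has degree at most $a$ in each of $U_1,\dots,U_q$ and at most $r$ in $U_{q+1}$. Therefore
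$$
m+1\le q\min(n,a)+\min(n,r),
$$
which contradicts (4.1). ∎

### § 4.2. Barriers from flags

The next barrier needs no hypothesis beyond (1.1). For subspaces $W\subseteq M_{a\times b}$ and $B\subseteq\mathbb C^b$, let $WB$ be the span of all $wp$ with $w\in W$ and $p\in B$.

**Lemma 4.3.** Let $a\ge1$ and $D:=\binom a2$, and put
$$
b:=\min\Bigl(\{\nu_a\}\cup\{\nu_r+\nu_{a-r}-aD:0<r<a\}\Bigr).
$$
If $b\ge1$, then there is a barrier of size $(a,b)$.

*Proof.* Put $g(r):=\max(0,\nu_r-rD)$ for $0\le r<a$, and $g(a):=b$. Let $\mathfrak D$ consist of all $W$ for which there are subspaces $B\subseteq\mathbb C^b$ and $C\subseteq\mathbb C^a$ with
$$
WB\subseteq C\quad\text{and}\quad\dim B>g(\dim C). \tag{4.2}
$$
A common null vector gives (4.2) with $C=0$. For $W=M_{a\times b}$, condition (4.2) would force $B\ne0$, then $C=\mathbb C^a$, and then $\dim B>b$. This proves (B1). Property (B2) follows from the compactness of Grassmannians.

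For (B3), write $W(t):=W_0+\Lambda(K_t)$ and $W_1:=W_0+\operatorname{ran}\Lambda$. Suppose that $W(t)\in\mathfrak D$ for all $t\in\{1\}\times\mathbb T^m$, but $W_1\notin\mathfrak D$. If $(B,C)$ satisfies (4.2) for $W(t)$, then $C':=C+W_1B$ strictly contains $C$.

For $r\ge0$ and $s\ge1$ with $r+s\le a$, let $\mathcal F_{r,s}$ be the variety of flags $C\subset C'\subseteq\mathbb C^a$ with $\dim C=r$ and $\dim C'=r+s$. Let $\mathcal I_{r,s}\subseteq\mathbb P^m\times\mathcal F_{r,s}$ be the set of $([t],C,C')$ for which some $B$ satisfies
$$
\dim B>g(r),\qquad W(t)B\subseteq C,\qquad C+W_1B=C'. \tag{4.3}
$$
These finitely many sets are constructible by (G1). Their projections to $\mathbb P^m$ cover the Zariski dense set $\{1\}\times\mathbb T^m$, so one of them has dimension at least $m$.

Fix the corresponding $(r,s)$, and put $d:=\dim\mathcal F_{r,s}$ and $e:=\max(0,m-d)$. Then $d\le D$, and $d=0$ if $(r,s)=(0,a)$. By (G2), some fiber over a single flag $C\subset C'$ has dimension at least $e$. Hence there are linearly independent vectors $t_0,\dots,t_e$ and subspaces $B_0,\dots,B_e$ such that each pair $(t_j,B_j)$ satisfies (4.3) with this flag. For $B^\sharp:=\sum_jB_j$, we have $W_1B^\sharp\subseteq C'$.

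We now estimate $\dim B^\sharp$. For $p\in B^\sharp$, define a linear map
$$
\Psi(p):M_{n\times(m+1)}\to\mathbb C^a/C,\qquad \Psi(p)U:=\Lambda(U)p+C.
$$
If $p\in B_j$, then $\Psi(p)$ vanishes on $K_{t_j}$. So it factors through $U\mapsto Ut_j\in\mathbb C^n$ and has rank at most $n$. Since $W_0B_j\subseteq C$, the ranges of the maps $\Psi(p)$, $p\in B_j$, span $C'/C$. Thus
$$
\dim\Psi(B_j)\ge h:=\lceil s/n\rceil.
$$
The vectors $Ut_0,\dots,Ut_e$ can be prescribed independently, so the sum of the spaces $\Psi(B_j)$ is direct. It follows that
$$
\dim B^\sharp\ge\dim B_0+eh.
$$
By (1.1), $hm=h\nu_n\ge\nu_s$. Since also $h\le s$, we obtain
$$
\dim B^\sharp>g(r)+\max(0,\nu_s-sd).
$$

The right side is at least $g(r+s)$ in each of the possible cases.

- If $r+s<a$, this follows from $\nu_{r+s}\le\nu_r+\nu_s$ and $d\le D$.
- If $r+s=a$ and $r>0$, the right side is at least $\nu_r+\nu_{a-r}-aD\ge b$.
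- If $(r,s)=(0,a)$, the right side is $\nu_a\ge b$.

Hence $(B^\sharp,C')$ satisfies (4.2) for $W_1$, a contradiction. ∎

## 5. From barriers to operators

In this chapter we construct one operator that respects all barriers at once.

### § 5.1. The construction

Let $H^2_{\ell^2}$ be the $\ell^2$-valued Hardy space, with shift $S$, and let $(e_j)_{j\ge1}$ be the standard basis of $\ell^2$. The norm of an array is the square root of the sum of the squared norms of its entries. We fix two lists in advance.

- The list $(a_k,b_k)_{k\ge1}$ contains every size for which a barrier exists, with repetitions allowed. For each $k$ we choose a barrier $\mathfrak D_k$ of that size.
- In the list $(n_k,Y_k)_{k\ge1}$, each $Y_k$ is an $n_k\times(m_k+1)$ array, where $m_k:=\nu_{n_k}$. Its entries are polynomials with coefficients in $\operatorname{span}(e_1,\dots,e_{k-1})$. We require that, for every $n$ and $k_0$, the arrays $Y_k$ with $n_k=n$ and $k\ge k_0$ be dense in $(H^2_{\ell^2})^{n\times(\nu_n+1)}$.

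The second list is obtained by repeating each member of a countable dense set infinitely often, inserting zero arrays where needed.

At step $k$, use the next unused basis vectors to fill an $n_k\times(m_k+1)$ array $F_k$ and an $a_k\times b_k$ array $G_k$. Let $\mathcal E_k$ be the span of all basis vectors used through step $k$, with $\mathcal E_0:=0$. The entries of $Y_k$ take values in $\mathcal E_{k-1}$.

Define the lacunary column
$$
\tau_{N,m}(z):=\bigl(1,(2z)^N,(2z)^{N^2},\dots,(2z)^{N^m}\bigr)^{\mathsf T}.
$$
The *relations of step $k$* are the $n_k$ entries of
$$
\bigl(Y_k+k^{-1}F_k\bigr)\,\tau_{N_k,m_k}, \tag{5.1}
$$
where the integer $N_k$ will be chosen in Lemma 5.2.

By the Beurling-Lax-Halmos Theorem, the closed shift-invariant subspace generated by all the relations is $\Delta H^2_{E'}$ for an inner function $\Delta$. Put
$$
\mathcal H(\Delta):=H^2_{\ell^2}\ominus\Delta H^2_{E'},\qquad T:=PS|_{\mathcal H(\Delta)},
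$$
where $P$ is the orthogonal projection onto $\mathcal H(\Delta)$. Then $P(qf)=q(T)Pf$ for all polynomials $q$ and all $f\in H^2_{\ell^2}$.

### § 5.2. The choice of the exponents

Let $\gamma:=\{\zeta:|\zeta|=1/2\}$.

**Lemma 5.1.** Given $\zeta\in\gamma$ and $t\in\{1\}\times\mathbb T^m$, there are $\zeta_N\in\gamma$ with $\zeta_N\to\zeta$ and $\tau_{N,m}(\zeta_N)\to t$.

*Proof.* Start at $\zeta$. For $j=1,\dots,m$ in turn, rotate by an angle of at most $\pi/N^j$ so that $(2\zeta)^{N^j}$ takes the prescribed value. For $N\ge2$, the later rotations change this value by at most $2\pi/N$. The total angle of rotation is also at most $2\pi/N$. ∎

For $\zeta\in\gamma$, let $\mathcal N_k(\zeta)$ be the space of linear functionals on $\mathcal E_k$ that annihilate the values at $\zeta$ of all relations of steps $1,\dots,k$. This is a pointwise analogue of the complementary factor. For an $a\times b$ array $Z$ with entries in $H^2_{\mathcal E_k}$, put
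$$
W_k(Z,\zeta):=\{y(Z(\zeta)):y\in\mathcal N_k(\zeta)\}\subseteq M_{a\times b},
$$
where $y$ is applied entrywise.

**Lemma 5.2.** The integers $N_k$ can be chosen so that the following holds for all $l\le k$.

> $(*)_{k,l}$: If $Z$ is an $a_l\times b_l$ array with entries in $H^2_{\mathcal E_k}$ and $\|Z-G_l\|\le1/2$, then $W_k(Z,\zeta)\notin\mathfrak D_l$ for some $\zeta\in\gamma$.

*Proof.* We argue by induction on $k$.

First let $l=k$. Every functional $y$ supported on the entries of $G_k$ belongs to $\mathcal N_k(\zeta)$. Evaluation at $\zeta\in\gamma$ has norm $2/\sqrt3$, so
$$
\|y(Z(\zeta))-y(G_k)\|\le\|y(G_k)\|/\sqrt3.
$$
Hence the linear map $y(G_k)\mapsto y(Z(\zeta))$ is invertible, and $W_k(Z,\zeta)=M_{a_k\times b_k}$. By (B1), $(*)_{k,k}$ holds for every choice of $N_k$.

Now fix $l<k$, and write $n=n_k$ and $m=m_k$. It suffices to prove $(*)_{k,l}$ for all large $N_k$, since there are only finitely many such $l$.

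For $t\in\{1\}\times\mathbb C^m$, let $V(Z,\zeta,t)$ be the space of matrices $y(Z(\zeta))$, where $y$ ranges over the functionals on $\mathcal E_k$ satisfying
$$
y|_{\mathcal E_{k-1}}\in\mathcal N_{k-1}(\zeta),\qquad y(G_k)=0,\qquad y\bigl(Y_k(\zeta)+k^{-1}F_k\bigr)\,t=0. \tag{5.2}
$$
Then
$$
V\bigl(Z,\zeta,\tau_{N_k,m}(\zeta)\bigr)\subseteq W_k(Z,\zeta).
$$
The first coordinate of $t$, and of each $\tau_{N_j,m_j}$, equals $1$. So (5.2) determines the values of $y$ on the first columns of $F_1,\dots,F_k$ recursively, as polynomials in $(\zeta,t)$ and the remaining free values. Consequently $V(Z,\zeta,t)$ is the range of a linear map on a fixed finite-dimensional space, and this map depends continuously on $(Z(\zeta),\zeta,t)$.

Suppose that $(*)_{k,l}$ fails for infinitely many values $N$ of $N_k$. By (B2), there are arrays $Z_N$ with $\|Z_N-G_l\|\le1/2$ such that
$$
V\bigl(Z_N,\zeta,\tau_{N,m}(\zeta)\bigr)\in\mathfrak D_l\qquad\text{for all }\zeta\in\gamma.
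$$
Pass to a subsequence converging weakly to $Z$. Then $\|Z-G_l\|\le1/2$. Since $\dim\mathcal E_k<\infty$, Montel's theorem shows that $Z_N\to Z$ uniformly on $\gamma$. Lemma 5.1 and (B2) now give
$$
V(Z,\zeta,t)\in\mathfrak D_l\qquad\text{for all }\zeta\in\gamma\text{ and }t\in\{1\}\times\mathbb T^m. \tag{5.3}
$$

Fix $\zeta\in\gamma$. Let $Z'$ and $Z''$ be the components of $Z$ in $\mathcal E_{k-1}$ and in the span of the entries of $F_k$, respectively. For $U\in M_{n\times(m+1)}$, let $y_U$ be the functional on the latter span with $y_U(F_k)=U$. Define
$$
\Lambda(U):=k\,y_U(Z''(\zeta)),\qquad
W_0:=\bigl\{y(Z'(\zeta))-\Lambda\bigl(y(Y_k(\zeta))\bigr):y\in\mathcal N_{k-1}(\zeta)\bigr\}.
$$
Substituting $U=y(Y_k(\zeta)+k^{-1}F_k)$ in (5.2) gives
$$
V(Z,\zeta,t)=W_0+\Lambda(K_t).
$$
By (5.3) and (B3), we have $W_0+\operatorname{ran}\Lambda\in\mathfrak D_l$. This space contains $W_{k-1}(Z',\zeta)$, so $W_{k-1}(Z',\zeta)\in\mathfrak D_l$ for every $\zeta\in\gamma$.

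The entries of $G_l$ lie in $\mathcal E_{k-1}$, so $\|Z'-G_l\|\le1/2$. This contradicts $(*)_{k-1,l}$. ∎

### § 5.3. The multiplicities

**Theorem 5.3.** (Realization of barriers) With the choices of Lemma 5.2, the operator $T$ satisfies:

(a) $\mu(T^{(n)})\le\nu_n$ for every $n$;

(b) $\mu(T^{(a)})\ge b$ whenever there is a barrier of size $(a,b)$.

*Proof.* (a) Fix $n$ and put $m=\nu_n$. The arrays $P(Y_k+k^{-1}F_k)$ with $n_k=n$ are dense in $\mathcal H(\Delta)^{n\times(m+1)}$. Since $P$ annihilates (5.1), each of them belongs to $\Gamma_{n,m}$. Now apply Lemma 2.1(a).

(b) Let $(a,b)=(a_l,b_l)$. Suppose that the columns of an $a\times(b-1)$ array $H$ generate $T^{(a)}$, with empty products interpreted as zero if $b=1$. Then there is a $(b-1)\times b$ polynomial matrix $Q$ with
$$
\|HQ-PG_l\|<1/2.
$$
Approximate $H$ by $PH_0$, where the entries of $H_0$ are polynomials involving finitely many basis vectors. We may thus assume that $\|P(H_0Q-G_l)\|<1/2$.

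This last norm is the distance from $H_0Q-G_l$ to the arrays with entries in $\Delta H^2_{E'}$. Hence there is an array $R$, whose entries are finite polynomial combinations of relations, such that $Z:=H_0Q+R$ satisfies $\|Z-G_l\|<1/2$.

Choose $k\ge l$ so that all the basis vectors and relations involved have appeared by step $k$. For $\zeta\in\gamma$ and $y\in\mathcal N_k(\zeta)$,
$$
y(Z(\zeta))=y(H_0(\zeta))\,Q(\zeta).
$$
The matrix $Q(\zeta)$ has a nonzero null vector, and this vector does not depend on $y$. By (B1), $W_k(Z,\zeta)\in\mathfrak D_l$ for every $\zeta\in\gamma$. This contradicts $(*)_{k,l}$. ∎

## 6. The sequences that occur

We can now prove our main result.

**Theorem 6.1.** (Realization of multiplicity sequences) For every admissible sequence $(\nu_n)$ there is a contraction $T$ on a separable Hilbert space such that, for every $a\ge1$:

(a) $\nu_a-a\binom a2\le\mu(T^{(a)})\le\nu_a$;

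(b) $\mu(T^{(a)})=\nu_a$ if $\nu_a\le\nu_r+\nu_{a-r}-a\binom a2$ for all $0<r<a$;

(c) $\mu(T^{(a)})=\nu_a$ if $\nu_1\ge\nu_2/2\ge\dots\ge\nu_a/a$.

*Proof.* Take $T$ from Theorem 5.3. The number $b$ in Lemma 4.3 is at least $\nu_a-a\binom a2$ by subadditivity, and it equals $\nu_a$ under the hypothesis of (b). If $b\ge1$, then Lemma 4.3 and Theorem 5.3 give $\mu(T^{(a)})\ge b$. If $b\le0$, this bound is trivial. This proves (a) and (b). Assertion (c) follows in the same way from Lemma 4.2. ∎

Together with Theorem 3.1, the next corollary answers Question 1.2.

**Corollary 6.2.** Fix $N\ge1$.

(a) Among the admissible $N$-tuples with entries at most $K$, the proportion that are initial segments of multiplicity sequences is $1-O(1/K)$ as $K\to\infty$.

(b) Let $\varphi:\mathbb R^N\to\mathbb R$ be continuous and positively homogeneous. Suppose $\varphi(\mu(T),\dots,\mu(T^{(N)}))\ge0$ for every Hilbert space operator $T$ of finite multiplicity. Then $\varphi\ge0$ at every admissible $N$-tuple.

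*Proof.* An admissible $N$-tuple extends to an admissible sequence by repeating its last entry. Indeed, if $j,k<N<j+k$, then $\nu_N\le\nu_j+\nu_{N-j}\le\nu_j+\nu_k$.

(a) The real cone defined by monotonicity and subadditivity has $(1,\sqrt2,\dots,\sqrt N)$ as an interior point. So the number of admissible tuples with entries at most $K$ is of order $K^N$.

A tuple violating the hypothesis of Theorem 6.1(b) for some $a\le N$ lies within a bounded distance of one of the hyperplanes $\nu_a=\nu_r+\nu_{a-r}$. There are $O(K^{N-1})$ such tuples, and all the others occur.

(b) Apply Theorem 6.1(a) to the sequence $(k\nu_n)$, divide by $k$, and let $k\to\infty$. ∎

**Corollary 6.3.**

(a) The multiplicity sequences of cyclic operators are exactly the sequences $\min(n,k)$, where $1\le k\le\infty$.

(b) Every admissible sequence that is concave or convex is a multiplicity sequence.

*Proof.* (a) If $T$ is cyclic, then $\mu(T^{(n)})\le n$. Suppose equality fails at some index, and let $k$ be the multiplicity there. By Theorem 3.1, the sequence equals $k$ from the index $k$ on. If $\mu(T^{(n)})<n$ for some $n<k$, then the same theorem would bound the sequence by a number less than $k$. Hence the sequence is $\min(n,k)$. Conversely, all these sequences occur by Theorem 6.1(c).

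(b) By Theorem 6.1(c), it suffices to show that $\nu_{n+1}-\nu_n\le\nu_n/n$. In the concave case, the increments $\nu_1,\ \nu_2-\nu_1,\ \nu_3-\nu_2,\dots$ are nonincreasing, because $\nu_2\le2\nu_1$. So $\nu_{n+1}-\nu_n$ is at most the average of the first $n$ increments.

In the convex case, the increments $\nu_{n+1}-\nu_n$ increase to $\lim_j\nu_j/j$. By subadditivity, this limit equals $\inf_j\nu_j/j$. ∎

**Example 6.4.** The sequence $(1,2,2,2,\dots)$ occurs. It is not convex, is not constant, and does not satisfy $\nu_n\ge n$. So both parts of Question 1.3 have negative answers. By Theorem 3.1, the second part becomes true when "constant" is replaced by "eventually constant".

**Example 6.5.** The quotient $\mu(T^{(n)})/n$ need not be nonincreasing. For the sequence $(19,19,29,29,\dots)$, Theorem 6.1(c) applies at $a=1,2$. Theorem 6.1(b) applies at $a=3$, since $29=19+19-3\binom32$. Monotonicity gives the remaining terms. Thus this sequence occurs, although $29/3>19/2$.

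## 7. Some unsolved problems

### § 7.1. The boundary of the admissible cone

The error in (1.2) must grow at least linearly in $n$. Indeed, if $\mu(T^{(n)})\le\lceil n/2\rceil$ for all $n$, then Theorem 3.1 forces $\mu(T^{(n)})=1$ for all $n$.

**Problem 7.1.** Find the optimal order of the error in (1.2), and decide which admissible tuples near the hyperplanes $\nu_{j+k}=\nu_j+\nu_k$ occur. The first case not decided here is $(2,2,4)$.

### § 7.2. The rate of growth

By subadditivity, $\lim_n\mu(T^{(n)})/n$ exists whenever $\mu(T)<\infty$. Every nonnegative integer occurs as this limit, and Theorem 3.1 excludes the interval $(0,1)$.

**Problem 7.2.** Is this limit always an integer?
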